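\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}

\title{On Bochi's inequality with polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Breuillard proved that Bochi's inequality for the joint spectral radius of a
bounded set of $d\times d$ complex matrices holds with constants polynomial
in $d$. We give a one-page proof of this theorem, which starts from the
definition and uses only Cramer's rule and Newton's identities. It also
lowers the length of the products from $2d^3$ to $d^2$, and the
multiplicative loss from $2^8d^5$ to $2d^2$.
\end{abstract}

\section{Introduction}

Throughout this note $S$ is a non-empty bounded subset of $M_d(\C)$, and
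$S^n$ is the set of products of $n$ elements of $S$. Vectors are measured in
the norm $\|x\|=\max_i|x_i|$ and matrices in the corresponding operator norm.
For a bounded set $Q$ of matrices, write $\|Q\|$ for the supremum of their
norms and $\Lambda(Q)$ for the supremum of the moduli of their eigenvalues.
Following Rota and Strang \cite{rota-strang}, the growth rate
$$\rho(S):=\lim_{n\to\infty}\|S^n\|^{\frac1n}$$
is called the \emph{joint spectral radius} of $S$. The limit exists because
$\|S^{n+m}\|\le\|S^n\|\,\|S^m\|$, and any other norm gives the same value.
Directly from the definition, $\rho(S/r)=\rho(S)/r$ for $r>0$ and
$\rho(S^m)=\rho(S)^m$ for every integer $m\ge1$.

Each of the numbers $\Lambda(S^k)^{1/k}$ is a lower bound for $\rho(S)$, and
Berger and Wang \cite{berger-wang} showed that their limit superior equals
$\rho(S)$. Bochi \cite[Theorem B]{bochi} made this uniform in $S$, by
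finding $N(d)$ and $c(d)>0$ for which
$$\max_{1\le k\le N(d)}\Lambda(S^k)^{\frac1k}\ge c(d)\,\rho(S).$$
His argument allows $N(d)=2^d-1$, and a later one by Breuillard
\cite{breuillard-height} allows $N(d)=d^2$, but neither produces a value for
$c(d)$. Polynomial bounds for both constants are the main result of
\cite{breuillard}.

\begin{theorem}[Breuillard {\cite[Theorem 5]{breuillard}}]\label{old}
Any bounded $S\subset M_d(\C)$ satisfies
$$\max_{1\le k\le 2d^3}\Lambda(S^k)^{\frac1k}\ge\frac{\rho(S)}{2^8d^5}
\qquad\text{and}\qquad
\max_{1\le k\le N_2(d)}\Lambda(S^k)^{\frac1k}\ge\frac{\rho(S)}{2},$$
with $N_2(d)=2d^3\lceil 8+5\log_2d\rceil$.
\end{theorem}

The only earlier proof that we know of is the original one. It first reduces
to an irreducible set and constructs a Barabanov norm for it, with the help
of Burnside's theorem. A pigeonhole lemma of Siegel type then gives an
approximate integer relation along an orbit of unit vectors. A perturbation
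lemma turns this relation into an eigenvalue of a linear combination of
products, and Newton's identities lead from there to an eigenvalue of a
single product.

Our purpose is to show that all of these steps but the last can be replaced
by two applications of Cramer's rule. The resulting inequality is stronger.

\begin{theorem}\label{main}
Any bounded $S\subset M_d(\C)$ satisfies
\begin{equation}\label{first}
\max_{1\le k\le d^2}\Lambda(S^k)^{\frac1k}\ge\frac{\rho(S)}{2d^2}.
\end{equation}
More generally, for every integer $m\ge1$,
\begin{equation}\label{second}
\max_{1\le k\le md^2}\Lambda(S^k)^{\frac1k}\ge(2d^2)^{-\frac1m}\rho(S).
\end{equation}
\end{theorem}

This contains Theorem \ref{old}. The first inequality there follows from
\eqref{first}. For the second, take $m=\lceil1+2\log_2d\rceil$ in
\eqref{second}, so that $(2d^2)^{1/m}\le2$ and $md^2\le N_2(d)$. The
Berger--Wang theorem, which we do not use, is also a consequence: letting
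$m\to\infty$ gives $\sup_k\Lambda(S^k)^{1/k}=\rho(S)$, and this supremum is a
limit superior because $\Lambda(S^{jk})\ge\Lambda(S^k)^j$.

Here is the idea of the proof. Apply the factors of a long product one after
another to the standard basis. Among all the vectors that appear, choose $d$
whose determinant has the largest modulus. Each chosen vector is either a
standard basis vector, or the image under an element of $S$ of a combination
of the chosen vectors with coefficients of modulus at most $1$. Thus, however
long the product is, the chosen vectors solve a linear system of size $d^2$
with bounded coefficients. If short products have small traces, the
determinant of this system stays away from zero. The chosen vectors are then
bounded, and so is the product.

The ingredients have earlier sources. The use of Newton's identities, with
the trace of a power expanded into traces of short products, is taken from
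\cite[Lemmas 10 and 11]{breuillard}. Following a vector along a long product
is the starting point both there and in Elsner's proof \cite{elsner} of the
Berger--Wang theorem. Maximizing a determinant is the classical construction
of an Auerbach basis (see \cite{taylor}). Such bases were applied to the
joint spectral radius by Epperlein and Wirth \cite{epperlein-wirth}, and by
Colbrook and Stepaniants \cite[Section 2]{colbrook-stepaniants}, who choose
them in the unit ball of an extremal or almost extremal norm in order to
obtain good coordinates. The matrix of our system is a sum of Kronecker
products, and lifts of this general kind appear in
\cite{blondel-nesterov,kozyakin}. What seems to be new is the choice of the
basis inside a finite piece of orbit, together with the linear system that
this choice provides.

\bigskip

\noindent\emph{Question:} Which length is really needed to reach
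$\frac12\rho(S)$? It is observed in \cite{breuillard} that it must be at
least $d$, and it is asked there whether the upper bound $d^{3+o(1)}$ is
sharp. Theorem \ref{main} shows that it is not, since
$d^2\lceil1+2\log_2d\rceil$ is enough. We do not know whether the exponent
$2$ can be lowered.

\section{Auerbach bases and Newton's identities}

This section contains the two facts of linear algebra that we need. The first
is Auerbach's lemma for a finite set.

\begin{lemma}[Auerbach]\label{auerbach}
Let $V$ be a finite set spanning $\C^d$. There are $v_1,\ldots,v_d\in V$ such
that every $u\in V$ can be written $u=\sum_j b_jv_j$ with $|b_j|\le1$ for all
$j$.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_d\in V$ so as to maximize $|\det(v_1,\ldots,v_d)|$. They
form a basis, because $V$ spans. By Cramer's rule the $j$-th coordinate of
$u\in V$ in this basis is
$$b_j=\frac{\det(v_1,\ldots,v_{j-1},u,v_{j+1},\ldots,v_d)}
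{\det(v_1,\ldots,v_d)},$$
and maximality gives $|b_j|\le1$.
\end{proof}

The second is a variant of \cite[Lemma 10]{breuillard}, in which we bound a
determinant instead of the eigenvalues.

\begin{lemma}[Small traces]\label{newton}
If $M\in M_D(\C)$ satisfies $|\Tr(M^k)|\le2^{-k}$ for $1\le k\le D$, then
$|\det(I-M)|\ge2^{-D}$.
\end{lemma}

\begin{proof}
Write $\det(I-zM)=\sum_{k=0}^Dc_kz^k$, so that $c_0=1$. Newton's identities
$$kc_k=-\sum_{j=1}^k\Tr(M^j)\,c_{k-j}\qquad(1\le k\le D)$$
give $|c_k|\le2^{-k}$ by induction on $k$. Therefore
$|\det(I-M)|\ge1-\sum_{k=1}^D2^{-k}=2^{-D}$.
\end{proof}

\section{Polynomial bounds in Bochi's inequality}

We will obtain Theorem \ref{main} by rescaling from the following criterion
for $S$ to generate a bounded semigroup.

\begin{proposition}\label{bounded}
Let $S\subset M_d(\C)$ be bounded, and suppose that $|\Tr(a)|\le(2d)^{-k}$
whenever $a\in S^k$ and $1\le k\le d^2$. Then $\sup_n\|S^n\|<\infty$, and
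hence $\rho(S)\le1$.
\end{proposition}

\begin{proof}
Fix a product $w=t_n\cdots t_1$ of elements of $S$. Let $V$ be the finite set
of all columns of the matrices
$$I,\quad t_1,\quad t_2t_1,\quad\ldots,\quad t_n\cdots t_1.$$
It spans $\C^d$, so Lemma \ref{auerbach} provides $v_1,\ldots,v_d\in V$.
Every element of $V$ is a column of $I$ or has the form $su$ with $s\in S$
and $u\in V$. We can therefore write
$$v_i=s_iu_i+f_i\qquad\text{with}\quad
s_i\in S\cup\{0\},\quad u_i\in V,\quad\|f_i\|\le1,$$
by taking $s_i=0$ and $u_i=f_i=v_i$ in the first case, and $f_i=0$ in the
second. Substituting $u_i=\sum_jb_{ij}v_j$, where $|b_{ij}|\le1$, we get
$$v_i-\sum_{j=1}^db_{ij}s_iv_j=f_i\qquad(1\le i\le d).$$
Put $D=d^2$, stack the $v_i$ and the $f_i$ into vectors $v,f\in\C^D$, and let
$M\in M_D(\C)$ be the block matrix whose $(i,j)$ block is $b_{ij}s_i$. The
system becomes
\begin{equation}\label{system}
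(I-M)v=f.
\end{equation}

Block multiplication gives
$$\Tr(M^k)=\sum_{1\le i_1,\ldots,i_k\le d}
b_{i_1i_2}b_{i_2i_3}\cdots b_{i_ki_1}\Tr(s_{i_1}s_{i_2}\cdots s_{i_k}).$$
For $1\le k\le D$ each of these $d^k$ terms has modulus at most $(2d)^{-k}$.
Hence $|\Tr(M^k)|\le2^{-k}$, and Lemma \ref{newton} shows that
$|\det(I-M)|\ge2^{-D}$.

All entries of $I-M$ and of $f$ have modulus at most $1+\|S\|$. Solving
\eqref{system} by Cramer's rule, we find
$$\|v\|\le C:=2^D\,D!\,(1+\|S\|)^D.$$
The columns of $w$ lie in $V$, so they are combinations of $v_1,\ldots,v_d$
with coefficients of modulus at most $1$. Thus the entries of $w$ have
modulus at most $dC$, and $\|w\|\le d^2C$. This bound depends on neither $w$
nor $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be the left side of \eqref{first}, and take any
$r>2d^2\lambda$. If $a\in(S/r)^k$ with $1\le k\le d^2$, then
$$|\Tr(a)|\le d\,(\lambda/r)^k\le d\,(2d^2)^{-k}\le(2d)^{-k}.$$
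Proposition \ref{bounded} applies to $S/r$ and gives $\rho(S)\le r$. Letting
$r$ decrease to $2d^2\lambda$ proves \eqref{first}.

Applied to the bounded set $S^m$, inequality \eqref{first} gives some
$k\le d^2$ with $\Lambda(S^{mk})^{1/k}\ge\rho(S)^m/(2d^2)$. Taking $m$-th
roots proves \eqref{second}.
\end{proof}

\noindent\emph{Remark.} The constant $C$ is very large and depends on
$\|S\|$, but it disappears in the $n$-th root that defines $\rho(S)$. This is
why we never need a norm adapted to $S$. The loss $2d^2$ in \eqref{first}
consists of a factor $2$ from Lemma \ref{newton}, a factor $d$ from the
expansion of $\Tr(M^k)$, and a factor $d$ from bounding a trace by the
largest eigenvalue.

\end{document}
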